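\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\osc}{\mathrm{osc}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}
\title[Mixing speeds up Langevin dynamics]
  {A Short Proof that Mixing Speeds up Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
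  Christie, Feng, Iyer and Novikov bounded the dissipation time and the mixing
  time of overdamped Langevin dynamics on the torus in the presence of an
  exponentially mixing drift that preserves the Gibbs measure.
  We give a short, self-contained proof of both bounds.
  It yields explicit absolute constants, and is valid at every temperature and
  every drift amplitude.
  The dissipation time bound is obtained by integrating one inequality, which
  compares a solution with its own time translate in Lagrangian coordinates.
  No spectral theory, second derivative estimate or iteration is involved.
  The mixing time bound then follows from a weighted Nash inequality, which we
  read off from Parseval's identity.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Many computations in statistics and physics require samples from a Gibbs measure
\begin{equation}\label{e:mu}
  d\mu = \rho_\infty \, dx\,,
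  \qquad
  \rho_\infty = \frac{e^{-U/\kappa}}{Z}\,.
\end{equation}
In this paper the state space is $\T^d = \R^d/\Z^d$, the potential~$U$ is~$C^2$,
the temperature~$\kappa$ is positive, and~$Z$ is chosen so that $\mu(\T^d) = 1$.
A standard way to produce such samples is to run the overdamped Langevin
dynamics $dX_t = -\nabla U(X_t)\,dt + \sqrt{2\kappa}\,dW_t$, where~$W$ is a
Brownian motion.
This is slow when~$U$ has several wells, since passing between them takes a time
that is exponential in~$1/\kappa$ (see~\cite{FW12}).

One remedy is to add a drift that leaves~$\mu$ invariant
(see~\cite{HHS93,LNP13}, and~\cite{FLLX26,GHT26} for recent related work).
Christie, Feng, Iyer and Novikov~\cite{CFIN23} proposed to use a drift whose flow
is mixing.
They consider
\begin{equation}\label{e:sde}
  dX_t = A v_{At}(X_t)\,dt - \nabla U(X_t)\,dt + \sqrt{2\kappa}\,dW_t\,,
\end{equation}
where $A > 0$, and~$v$ is a time dependent, uniformly Lipschitz vector field with
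\begin{equation}\label{e:div}
  \nabla \cdot (\rho_\infty v) = 0\,.
\end{equation}
Their main result estimates the \emph{dissipation time}~$\tdis$ and the
\emph{mixing time}~$\tmix$ of~$X$, which measure convergence to~$\mu$
in~$L^2(\mu)$ and in total variation respectively.
(All definitions are given in Section~\ref{s:main}.)
Our purpose is to give a simpler proof of this result, in the following slightly
stronger form.

\begin{theorem}\label{t:main}
  Let~$v$ satisfy~\eqref{e:div}, and let its flow be mixing with rate
  $h(t) = De^{-\gamma t}$, where $D, \gamma > 0$ may depend on~$\kappa$ and~$d$.
  Then for every $\kappa > 0$ and every $A > 0$,
  \begin{gather}
    \label{e:tdisMain}
    \tdis \leq \frac{12 \norm{\nabla v}_{L^\infty}}{\gamma^2 A}
      \Bigl( 1 + \ln_+^2
        \frac{D\gamma^2 A}{\kappa \norm{\nabla v}_{L^\infty}} \Bigr)\,,
    \\
    \label{e:tmixMain}
    \tmix \leq 4d \Bigl( 1 + \frac{\norm{U}_\osc}{\kappa}
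      - \ln(\kappa \tdis) \Bigr) \tdis\,.
  \end{gather}
  Here $\ln_+ = \max\{\ln, 0\}$, $\norm{U}_\osc = \max U - \min U$, and
  $\norm{\nabla v}_{L^\infty}$ is the essential supremum of
  $(\sum_{i,j} \abs{\partial_i v_j}^2)^{1/2}$ over space and time.
\end{theorem}

This contains Theorem~1.1 of~\cite{CFIN23}, where the constants are absolute but
unspecified, $\kappa$ is sufficiently small, and~$A$ exceeds a
threshold~$A_0(\kappa)$.
The construction of exponentially mixing drifts in~\cite{CFIN23} is a separate
result, and we do not revisit it.

\begin{remark}\label{r:poly}
  The polynomial bounds of~\cite{CFIN23} follow with the amplitude chosen there.
  Let $\kappa \leq 1$, let $C' \geq 1$ be such that
  $\ell = \ln(C'D/\kappa) \geq 1$, and take
  $A = C' \kappa \norm{\nabla v}_{L^\infty} \ell^2/\gamma^2$.
  The argument of the logarithm in~\eqref{e:tdisMain} is then
  $\kappa \ell^2 e^\ell \leq e^{2\ell}$.
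  Since $x(1 - \ln x) \leq 1$ for $x > 0$, we obtain
  \begin{equation*}
    \tdis \leq \frac{60}{\kappa}
    \qquad\text{and}\qquad
    \tmix \leq \frac{4d\,(\kappa + 60\norm{U}_\osc)}{\kappa^2}\,.
  \end{equation*}
\end{remark}

We now describe the earlier proofs, and what is different here.
Bounds such as~\eqref{e:tdisMain} are quantitative versions of a theorem of
Constantin, Kiselev, Ryzhik and Zlato\v{s}~\cite{CKRZ08}.
For the Lebesgue measure they are due to Feng and Iyer~\cite{FI19} and to
Coti~Zelati, Delgadino and Elgindi~\cite{CDE20}, and the proof in~\cite{CFIN23}
adapts~\cite{FI19}.
These arguments start from a time at which the gradient of the solution is small,
and use a second derivative estimate to keep the solution close to that of the
transport equation.
They then show, by contradiction and with a spectral cutoff, that a little energy
is lost, and they iterate.
In~\cite{CFIN23} the cutoff is placed using Weyl's law.
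Cooperman, Iyer, Rowan and Son~\cite{CIRS25} later gave a much shorter proof for
the Lebesgue measure, which is the closest work to ours.
It has two stages.
First, a fraction $2^{-15}/((1 + \norm{\nabla v}_{L^\infty})\tau)$ of the energy
is shown to be lost by a time~$\tau$ determined by the mixing rate.
This small loss is then iterated.

We never estimate the loss of energy over an intermediate time interval.
Instead we bound the energy at almost every time by finitely many values of the
dissipation rate, and integrate.
To do this, let~$\eta_t$ be the solution in Lagrangian coordinates, and note that
\begin{equation}\label{e:idea}
  \norm{\eta_t}^2
    \leq \norm{\eta_{t+T} - \eta_t}^2 + 2\ip{\eta_t, \eta_{t+T}}\,.
\end{equation}
The last term is a correlation, so the definition of mixing applies to it, with
the solution itself supplying both test functions.
The increment $\eta_{t+T} - \eta_t$ is a sum of increments over steps so short
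that the flow stretches by at most a factor of~$e$, and on these the basic energy
estimate suffices.
Thus the right side of~\eqref{e:idea} is controlled by squared gradients of the
solution, whose time integrals are given by the energy identity.
This is the whole proof.

The estimate for one step is Lemma~2.4 of~\cite{CKRZ08}, and we include its
proof.
Finite differences along the drift, measured in space-time norms, are familiar
from H\"ormander's work on hypoellipticity, and Albritton, Beekie and
Novack~\cite{ABN22} used this circle of ideas to prove enhanced dissipation for
shear flows.
Deducing decay from a bound on the time integral of the energy goes back to
Datko~\cite{Dat72}.
To our knowledge, what is new is their combination with mixing
through~\eqref{e:idea}.

For~\eqref{e:tmixMain} we keep the strategy of~\cite{IXZ21,IZ23,CFIN23}:
Nash's argument~\cite{Nas58} bounds the transition density in~$L^2$, after which
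each dissipation time halves the distance to equilibrium.
In~\cite{CFIN23} the weighted Nash inequality is derived from the Sobolev
inequality by interpolation and a change of measure, with a separate argument
for $d = 2$.
It is then combined with the comparison principle and duality to give an
$L^1 \to L^\infty$ estimate.
We apply the Fourier splitting argument of~\cite{Nas58} directly to the pairing
of~$f$ with~$f\rho_\infty$.
This treats all dimensions at once, contains the Poincar\'e inequality we need,
and makes the other steps unnecessary.

\subsection*{Plan of this paper}
Section~\ref{s:main} contains the definitions, and reduces Theorem~\ref{t:main}
to a bound on~$\tdis$ for general mixing rates (Theorem~\ref{t:tdis}) and a
comparison of~$\tmix$ with~$\tdis$ (Proposition~\ref{p:tmix}).
These are proved in Sections~\ref{s:tdis} and~\ref{s:tmix}, which are independent
of each other.

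\section{Reduction to Two Estimates (Theorem~\ref{t:main})}\label{s:main}

From now on $\norm{\cdot}$ and~$\ip{\cdot,\cdot}$ denote the norm and inner
product of~$L^2(\mu)$.
We write $\dot L^2(\mu)$ and~$\dot H^1(\mu)$ for the functions in $L^2(\mu)$
and~$H^1(\mu)$ that have mean zero with respect to~$\mu$, and abbreviate
\begin{equation*}
  L = \norm{\nabla v}_{L^\infty}\,,
  \qquad
  \omega = \frac{\norm{U}_\osc}{\kappa}\,.
\end{equation*}

\subsection{Mixing rates}
Let~$\Phi$ be the flow of~$v$, so that
$\partial_t \Phi_{s,t} = v_t \circ \Phi_{s,t}$ and $\Phi_{s,s} = \mathrm{Id}$.
By~\eqref{e:div} the maps~$\Phi_{s,t}$ preserve~$\mu$.
By Gr\"onwall's lemma $\Phi_{s,s+t}$ and its inverse are $e^{Lt}$-Lipschitz, and
so the chain rule gives
\begin{equation}\label{e:stretch}
  \norm{\nabla (f \circ \Phi_{s,s+t}^{-1})} \leq e^{Lt} \norm{\nabla f}
  \qquad\text{for all } f \in H^1(\mu)\,,~ s, t \geq 0\,.
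\end{equation}
Let $h \colon [0,\infty) \to (0,\infty)$ decrease to~$0$.
The flow is \emph{mixing with rate~$h$} if
\begin{equation}\label{e:mixing}
  \ip{f \circ \Phi_{s,s+t}^{-1}, g} \leq h(t) \norm{\nabla f} \norm{\nabla g}
  \qquad\text{for all } f, g \in \dot H^1(\mu)\,,~ s, t \geq 0\,.
\end{equation}
Taking $g = f \circ \Phi_{s,s+t}^{-1}$ and using~\eqref{e:stretch} shows that
$\norm{f}^2 \leq h(t) e^{Lt} \norm{\nabla f}^2$.
Letting $t \to \infty$, we see that $L > 0$ for every mixing flow, and that
\begin{equation}\label{e:gammaL}
  \gamma \leq L
  \qquad\text{when } h(t) = De^{-\gamma t}\,.
\end{equation}

\subsection{The dissipation time}\label{s:dtime}
Let $\rho(x,s;y,t)$ be the transition density of~$X$, and let $\E^{(x,s)}$ denote
the expectation given $X_s = x$.
The dissipation time is
\begin{equation*}
  \tdis = \inf\Bigl\{ t \geq 0 \Bigm|
    \norm{\E^{(\cdot,s)} f(X_{s+t})} \leq \tfrac12 \norm{f}
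    \text{ for all } s \geq 0\,,~ f \in \dot L^2(\mu) \Bigr\}\,.
\end{equation*}
It is convenient to express this in terms of densities with respect to~$\mu$.
The forward equation of~\eqref{e:sde} can be written as
$\partial_t \varphi + \nabla \cdot (A v_{At} \varphi)
  = \kappa \nabla \cdot (\rho_\infty \nabla (\varphi/\rho_\infty))$.
By~\eqref{e:div}, it says that $\theta = \varphi/\rho_\infty$ solves
\begin{equation}\label{e:pde}
  \partial_t \theta + A v_{At} \cdot \nabla \theta = \cL_\kappa \theta\,,
  \qquad\text{where}\quad
  \cL_\kappa f = \frac{\kappa}{\rho_\infty} \nabla \cdot (\rho_\infty \nabla f)\,.
\end{equation}

We use only the following qualitative facts about linear parabolic equations with
bounded coefficients (see~\cite[Section~7.1]{Eva10} and~\cite{Aro68}).
Any datum $\theta_s \in L^2$ gives a unique weak solution
$\theta \in C([s,\infty); L^2) \cap L^2_{\mathrm{loc}}([s,\infty); H^1)$, with
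$\partial_t \theta \in L^2_{\mathrm{loc}}([s,\infty); H^{-1})$.
Moreover, $\rho$ is the fundamental solution of the forward equation, and
$\rho(x,s;\cdot,t)$ is bounded when $t > s$.
This regularity justifies the energy computations below, which hold for almost
every time.

By~\eqref{e:div} the operator $v_t \cdot \nabla$ is antisymmetric in~$L^2(\mu)$,
and clearly $\ip{\cL_\kappa f, g} = -\kappa \ip{\nabla f, \nabla g}$.
Hence~\eqref{e:pde} preserves the $\mu$-mean, and
\begin{equation}\label{e:energy}
  \partial_t \norm{\theta_t}^2 = -2\kappa \norm{\nabla \theta_t}^2\,,
  \qquad\text{so that}\qquad
  \int_s^\infty \norm{\nabla \theta_t}^2 \, dt
    \leq \frac{\norm{\theta_s}^2}{2\kappa}\,.
\end{equation}
The operators $\theta_s \mapsto \theta_{s+t}$ and
$f \mapsto \E^{(\cdot,s)} f(X_{s+t})$ are adjoint on~$\dot L^2(\mu)$, and so they
have the same norm.
Thus~$\tdis$ is the infimum of all~$t$ such that
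\begin{equation}\label{e:halve}
  \norm{\theta_{s+t}} \leq \tfrac12 \norm{\theta_s}
  \qquad\text{for all } s \geq 0\,,~ \theta_s \in \dot L^2(\mu)\,.
\end{equation}
Solutions are continuous in~$L^2$, so if~$\tdis$ is finite then~\eqref{e:halve}
holds with $t = \tdis$.
In particular $\tdis > 0$.

Our first estimate applies to any mixing rate.

\begin{theorem}\label{t:tdis}
  Let~$v$ satisfy~\eqref{e:div}, and let its flow be mixing with rate~$h$.
  Then for all $\kappa, A > 0$ and every integer $n \geq 0$,
  \begin{equation}\label{e:tdis}
    \tdis \leq \frac{4n^2}{AL} + \frac{4}{\kappa}\, h\Bigl( \frac{n}{L} \Bigr)\,.
  \end{equation}
\end{theorem}

\begin{remark}
  For general rates and large~$A$, the bound in~\cite[Section~2.2]{CFIN23} is
  $\tdis \leq 16(1 + \ln 2)/H$, where~$H$ is determined by
  $h(T) = \kappa/(4H)$ and $T^2 = A/(256HL)$.
  When~$A$ is large we have $LT \geq 1$, and~\eqref{e:tdis} with
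  $n = \lceil LT \rceil \leq 2LT$ gives $\tdis \leq 17/(16H)$.
\end{remark}

\subsection{The mixing time}
The mixing time is
\begin{equation*}
  \tmix = \inf\Bigl\{ t \geq 0 \Bigm|
    \sup_{x \in \T^d,\, s \geq 0} \int_{\T^d}
      \abs{\rho(x,s;y,s+t) - \rho_\infty(y)} \, dy \leq \frac12 \Bigr\}\,.
\end{equation*}
Our second estimate does not require the flow to be mixing.

\begin{proposition}\label{p:tmix}
  Let~$v$ satisfy~\eqref{e:div}.
  Then for all $\kappa, A > 0$ we have $\kappa \tdis \leq e^\omega$, and
  \begin{equation*}
    \tmix \leq 4d \bigl( 1 + \omega - \ln(\kappa \tdis) \bigr) \tdis\,.
  \end{equation*}
\end{proposition}

\subsection{Proof of Theorem~\ref{t:main}}
Given these two estimates, we only have to choose~$n$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $\ell = \ln_+ (D\gamma^2 A/(\kappa L))$ and
  $n = \lceil L\ell/\gamma \rceil$.
  Then $h(n/L) \leq De^{-\ell} \leq \kappa L/(\gamma^2 A)$, and~\eqref{e:gammaL}
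  gives $n \leq L(1 + \ell)/\gamma$.
  By Theorem~\ref{t:tdis},
  \begin{equation*}
    \tdis \leq \frac{4L}{\gamma^2 A} \bigl( (1 + \ell)^2 + 1 \bigr)
      \leq \frac{12L}{\gamma^2 A} (1 + \ell^2)\,.
  \end{equation*}
  This is~\eqref{e:tdisMain}, and~\eqref{e:tmixMain} is
  Proposition~\ref{p:tmix}.
\end{proof}

\section{From Mixing to Dissipation (Theorem~\ref{t:tdis})}\label{s:tdis}

Fix $s \geq 0$, and let~$\theta$ solve~\eqref{e:pde} on $[s,\infty)$ with
$\theta_s \in \dot L^2(\mu)$.
The flow of the rescaled drift from time~$t$ to time~$r$ is~$\Phi_{At,Ar}$.
Accordingly, we set
\begin{equation*}
  \eta_t = \theta_t \circ \Phi_{0,At}
  \qquad\text{and}\qquad
  \delta = \frac{1}{AL}\,.
\end{equation*}
Without diffusion~$\eta$ would be constant in time.
The next lemma bounds the distance it moves in one step of length~$\delta$.

\begin{lemma}\label{l:step}
  If $t \geq s$ and $\theta_t \in H^1(\mu)$, then
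  $\norm{\eta_{t+\delta} - \eta_t}^2
    \leq 2\kappa\delta \norm{\nabla \theta_t}^2$.
\end{lemma}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{t:tdis}]
  For almost every $t \geq s$ the functions
  $\theta_t, \theta_{t+\delta}, \dots, \theta_{t+n\delta}$ all belong
  to~$\dot H^1(\mu)$.
  For such~$t$, the invariance of~$\mu$ and~\eqref{e:mixing} give
  \begin{equation*}
    \ip{\eta_t, \eta_{t+n\delta}}
      = \ip{\theta_t \circ \Phi_{At,\,At + n/L}^{-1}, \theta_{t+n\delta}}
      \leq h\Bigl( \frac{n}{L} \Bigr)
        \norm{\nabla \theta_t} \norm{\nabla \theta_{t+n\delta}}\,.
  \end{equation*}
  Write $\eta_{t+n\delta} - \eta_t$ as a sum of~$n$ consecutive increments, and
  apply the Cauchy--Schwarz inequality and Lemma~\ref{l:step}.
  Since $\norm{\theta_t} = \norm{\eta_t}$, we obtain
  \begin{align*}
    \norm{\theta_t}^2
      &\leq \norm{\eta_{t+n\delta} - \eta_t}^2 + 2\ip{\eta_t, \eta_{t+n\delta}}
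    \\
      &\leq 2\kappa n\delta \sum_{j=0}^{n-1} \norm{\nabla \theta_{t+j\delta}}^2
        + h\Bigl( \frac{n}{L} \Bigr)
          \bigl( \norm{\nabla \theta_t}^2
            + \norm{\nabla \theta_{t+n\delta}}^2 \bigr)\,.
  \end{align*}
  Now integrate over $t \in [s, s+\tau]$.
  By~\eqref{e:energy} the left side is nonincreasing in~$t$, and each squared
  gradient on the right has integral at most $\norm{\theta_s}^2/(2\kappa)$.
  Therefore
  \begin{equation}\label{e:integrated}
    \tau \norm{\theta_{s+\tau}}^2
      \leq \Bigl( \frac{n^2}{AL}
        + \frac{1}{\kappa}\, h\Bigl( \frac{n}{L} \Bigr) \Bigr)
        \norm{\theta_s}^2\,.
  \end{equation}
  If~$\tau$ is the right side of~\eqref{e:tdis}, this reads
  $\norm{\theta_{s+\tau}} \leq \frac12 \norm{\theta_s}$, as required.
\end{proof}

\begin{remark}
  In~\cite{CIRS25} the rate $h = h(s,t)$ may also depend on the starting time.
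  The proof above covers this case too: inequality~\eqref{e:integrated} holds
  with $h(n/L)$ replaced by $\sup_{s \leq t \leq s+\tau} h(At, n/L)$.
\end{remark}

\subsection{One step of the evolution (Lemma~\ref{l:step})}
What remains is the energy estimate of~\cite[Lemma~2.4]{CKRZ08}.

\begin{proof}[Proof of Lemma~\ref{l:step}]
  For $r \geq t$ let $\phi_r = \theta_t \circ \Phi_{At,Ar}^{-1}$, which solves
  $\partial_r \phi + A v_{Ar} \cdot \nabla \phi = 0$.
  The difference $w = \theta - \phi$ vanishes at $r = t$, and satisfies
  $\partial_r w + A v_{Ar} \cdot \nabla w = \cL_\kappa \theta$.
  Pairing this with~$w$, and using $ab - a^2 \leq b^2/4$ and~\eqref{e:stretch},
  gives
  \begin{equation*}
    \partial_r \norm{w_r}^2
      = 2\kappa \bigl( \ip{\nabla \theta_r, \nabla \phi_r}
        - \norm{\nabla \theta_r}^2 \bigr)
      \leq \frac{\kappa}{2} \norm{\nabla \phi_r}^2
      \leq \frac{\kappa}{2} e^{2(r-t)/\delta} \norm{\nabla \theta_t}^2\,.
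  \end{equation*}
  Hence
  $\norm{w_{t+\delta}}^2
    \leq \frac14 (e^2 - 1) \kappa\delta \norm{\nabla \theta_t}^2
    \leq 2\kappa\delta \norm{\nabla \theta_t}^2$.
  The lemma follows because
  $\eta_{t+\delta} - \eta_t = w_{t+\delta} \circ \Phi_{0,A(t+\delta)}$, and the
  flow preserves~$\mu$.
\end{proof}

\section{From Dissipation to Total Variation (Proposition~\ref{p:tmix})}
\label{s:tmix}

In this section we write $q = (d+2)/4$.
The proof rests on the following inequality.

\begin{lemma}[Nash inequality]\label{l:nash}
  If $f \in \dot H^1(\mu)$ and $\norm{f}_{L^1(\mu)} \leq 1$, then
  \begin{equation*}
    \norm{f}^{2 + 1/q} \leq e^\omega \norm{\nabla f}^2\,.
  \end{equation*}
\end{lemma}

As before, we use the lemma first and prove it afterwards.

\begin{proof}[Proof of Proposition~\ref{p:tmix}]
  Since $\norm{f}_{L^1(\mu)} \leq \norm{f}$, Lemma~\ref{l:nash} applies
  to~$f/\norm{f}$, and shows that $\norm{f}^2 \leq e^\omega \norm{\nabla f}^2$
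  on~$\dot H^1(\mu)$.
  By~\eqref{e:energy}, mean zero solutions therefore satisfy
  $\norm{\theta_{s+t}} \leq \exp(-\kappa e^{-\omega} t) \norm{\theta_s}$.
  Thus $\kappa \tdis \leq e^\omega$, which means that
  \begin{equation*}
    \Lambda = \omega - \ln(\kappa \tdis) \geq 0\,.
  \end{equation*}

  Now fix $x \in \T^d$ and $s \geq 0$, and for $t > s$ set
  \begin{equation*}
    \theta_t = \frac12 \Bigl( \frac{\rho(x,s;\cdot,t)}{\rho_\infty} - 1 \Bigr)\,.
  \end{equation*}
  This solves~\eqref{e:pde}.
  As~$\rho$ and~$\rho_\infty$ are probability densities, $\theta_t$ has mean zero
  and $\norm{\theta_t}_{L^1(\mu)} \leq 1$.
  So for as long as $\theta_t \neq 0$, equation~\eqref{e:energy} and
  Lemma~\ref{l:nash} give
  \begin{equation*}
    \partial_t \norm{\theta_t}^{-1/q}
      = \frac{\kappa \norm{\nabla \theta_t}^2}{q \norm{\theta_t}^{2 + 1/q}}
      \geq \frac{\kappa e^{-\omega}}{q}\,.
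  \end{equation*}
  Integrate from $s + \epsilon$ to $s + q\tdis$, discard the initial value, and
  let $\epsilon \to 0$.
  This yields
  \begin{equation*}
    \norm{\theta_{s + q\tdis}}
      \leq \Bigl( \frac{e^\omega}{\kappa \tdis} \Bigr)^q = e^{q\Lambda}\,,
  \end{equation*}
  which is also true if~$\theta$ has vanished by then.
  Let $N = 2 + \lceil q\Lambda/\ln 2 \rceil$ and $t = s + (q + N)\tdis$.
  Applying~\eqref{e:halve} $N$ times shows that
  \begin{equation*}
    \int_{\T^d} \abs{\rho(x,s;y,t) - \rho_\infty(y)} \, dy
      = 2\norm{\theta_t}_{L^1(\mu)}
      \leq 2\norm{\theta_t}
      \leq 2^{1-N} e^{q\Lambda} \leq \frac12\,.
  \end{equation*}
  Hence $\tmix \leq (q + N)\tdis$.
  Finally $q \leq d$, and so
  $q + N \leq d + 3 + 2d\Lambda \leq 4d(1 + \Lambda)$.
\end{proof}

\subsection{The Nash inequality (Lemma~\ref{l:nash})}
We conclude with the proof of the lemma.

\begin{proof}[Proof of Lemma~\ref{l:nash}]
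  Assume $f \neq 0$.
  Let~$m$ and~$M$ be the minimum and maximum of~$\rho_\infty$, so that
  $M/m = e^\omega$ and $M \geq 1$.
  Put $g = f\rho_\infty$, and take Fourier coefficients with respect to the
  Lebesgue measure.
  The hypotheses imply $\hat g(0) = 0$ and $\abs{\hat g(k)} \leq 1$, while
  Parseval's identity gives
  \begin{equation*}
    \sum_k \abs{\hat g(k)}^2 \leq M \norm{f}^2\,,
    \qquad
    \sum_k \abs{k}^2 \abs{\hat f(k)}^2
      \leq \frac{\norm{\nabla f}^2}{4\pi^2 m}\,.
  \end{equation*}
  For any $R > 0$, at most $(3R)^d$ points $k \in \Z^d$ satisfy
  $0 < \abs{k} \leq R$.
  Indeed, there are none if $R < 1$, and at most $(2R+1)^d$ otherwise.
  Since
  $\norm{f}^2 = \int_{\T^d} fg\,dx
    = \sum_{k \neq 0} \hat f(k) \overline{\hat g(k)}$,
  the Cauchy--Schwarz inequality and a splitting at $\abs{k} = R$ give
  \begin{equation*}
    \norm{f}^4
      \leq \frac{\norm{\nabla f}^2}{4\pi^2 m}
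        \sum_{k \neq 0} \frac{\abs{\hat g(k)}^2}{\abs{k}^2}
      \leq \frac{\norm{\nabla f}^2}{4\pi^2 m}
        \Bigl( (3R)^d + \frac{M \norm{f}^2}{R^2} \Bigr)\,.
  \end{equation*}
  Choose~$R$ so that $(3R)^{d+2} = \norm{f}^2$.
  The last factor then equals $(1 + 9M) \norm{f}^{2 - 1/q}$, and the lemma
  follows because $1 + 9M \leq 4\pi^2 M$.
\end{proof}

\end{document}
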